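\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fiber cones beyond almost minimal multiplicity]
{Depth and reduction numbers of fiber cones beyond almost minimal
multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification: 13A30, 13H10, 13H15 (Primary), 13C15, 13D40
(Secondary)}

\begin{abstract}
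Let $I$ be a $0$-dimensional ideal with a minimal reduction $J$ in a
$d$-dimensional Cohen-Macaulay local ring $(R,\m)$. The possible pairs of
depths of its associated graded ring and its fiber cone are determined
when $\lambda(\m I/\m J)\leq 2$, and for every value of this length when
the associated graded ring is not Cohen-Macaulay. Rossi's bound on the
reduction number is proved in all dimensions for rings containing a field
of characteristic zero or of large characteristic. In equal
characteristic, a depth estimate is obtained for the fiber cone of an
arbitrary $0$-dimensional ideal. Tangent cones of Cohen-Macaulay rings of
embedding dimension $e_0(\m)+d-3$ are shown to have every depth from $0$
to $d$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d>0$
with infinite residue field, $I$ is an $\m$-primary ideal with a minimal
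reduction $J$, and $K$ is a proper ideal containing $I$. Put
$F_K(I)=\oplus_{n\geq0}I^n/KI^n$. Then $F(I)=F_\m(I)$ is the fiber cone
and $G(I)=F_I(I)$ is the associated graded ring of $I$. We write
$\gamma(I)=\depth G(I)$, $\lambda$ for length and $\mu$ for the minimal
number of generators. Our aim is to find out how far the integer
$$
\kappa(I)=\lambda(\m I/\m J)=e_0(I)-\lambda(R/I)+d-\mu(I)
$$
controls the depth of $F(I)$. The ideal $I$ has minimal multiplicity if
$\kappa(I)=0$ \cite{g}, and almost minimal multiplicity if $\kappa(I)=1$
\cite{jv}.

J. D. Sally's conjecture, proved by M. E. Rossi and G. Valla \cite{rv}
and by H.-J. Wang \cite{w}, says that $\kappa(\m)=1$ implies
$\gamma(\m)\geq d-1$. A. V. Jayanthan and J. K. Verma
\cite[Theorem 4.4]{jv} showed that $\kappa(I)=1$ and $\gamma(I)\geq d-2$
imply $\depth F(I)\geq d-1$. Jayanthan and R. Nanduri
\cite[Theorems 4.1 and 4.2]{jn} strengthened this to
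$\depth F(I)\geq\min\{\gamma(I)+1,d-1\}$. They also proved this
inequality when $\kappa(I)=2$ and $\m I^2=\m JI$. Rossi and Valla
\cite[Chapters 4 and 5]{rvb} developed the subject for filtered modules,
and J. Monta\~no \cite{mo} extended the theorem of \cite{jv} to ideals
that are not $\m$-primary.

Our main result, Theorem \ref{main}, makes no assumption on $\gamma(I)$.
It lists the pairs $(\gamma,f)=(\gamma(I),\depth F(I))$ that occur for a
given $d$ and a given $\kappa=\kappa(I)$:
$$
\begin{array}{l|l}
\kappa=0 & f=\min\{\gamma+1,d\}\\
\kappa=1 & f=\min\{\gamma+1,d\},\ \text{ or }\ \gamma=f=d-1\\
\kappa=2 & \gamma\leq d-1\text{ and }f\text{ arbitrary},\ \text{ or }\
\gamma=d\text{ and }f\geq d-1.
\end{array}
$$
For $\kappa\geq3$ every pair with $\gamma\leq d-1$ occurs, while in equal
characteristic $\gamma=d$ forces $d-f$ to be bounded by a function of
$\kappa$ alone. The restrictions in the first two rows can largely be
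extracted from the works just cited. The new content is that these rows
are exact, together with the results for $\kappa\geq2$. In particular, the
theorem of Jayanthan and Verma holds for $\kappa=2$ when $G(I)$ is
Cohen-Macaulay, but already for $\gamma=d-1$ the fiber cone can have depth
zero, in every dimension.

The same construction applies to the case $\mu(\m)=e_0(\m)+d-3$, which
comes next after Sally's conjecture and is described as largely open in
the introduction of \cite{rvb}. Here $\gamma(\m)\geq d-1$ if the
Cohen-Macaulay type is not too large \cite{rv3}, and an example of Wang
with $d=2$ has $\gamma(\m)=0$ (see \cite{cpv}). One might therefore expect
$\gamma(\m)\geq d-2$. Corollary \ref{tangent} shows that every depth
occurs.

The proof in \cite{jv} rests on a two-dimensional bound for the
$K$-reduction number $r^K_J(I)=\min\{n\mid KI^{n+1}=KJI^n\}$. This bound
generalizes the inequality
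\begin{equation}\label{rossi}
r_J(I)\leq e_1(I)-e_0(I)+\lambda(R/I)+1,
\end{equation}
proved by Rossi \cite{r} for $d\leq2$. Whether (\ref{rossi}) holds for
$d\geq3$ has been an open problem; see \cite{ms}, \cite{sy} for partial
results. In section 3 we prove both bounds in every dimension, for rings
containing a field of characteristic zero or of explicitly large
characteristic. W. V. Vasconcelos \cite{v2} used the Cayley-Hamilton
theorem to bound reduction numbers of graded algebras. The obstacle to
applying his idea to the Sally module is that $I$ does not act on it. In
section 2 we construct a substitute for this action.

Section 4 contains the positive results on depth. Among them is Theorem
\ref{uniform}, which extends the inequality of Jayanthan and Nanduri to
every $\m$-primary ideal in equal characteristic, with $d-1$ replaced by
$d$ minus a function of one Hilbert coefficient. Section 5 contains the
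examples and the proof of the main theorem.

Two questions remain open here. We do not prove (\ref{rossi}) in mixed
characteristic or in small positive characteristic. Also, when
$3\leq\kappa\leq d$ and $G(I)$ is Cohen-Macaulay, we do not determine the
least possible depth of $F(I)$. An explicit answer to the second question
for all $\kappa$ would give an explicit bound in Stillman's problem on
projective dimension; see Example \ref{excm}.

\section{Sally modules with respect to an ideal}

Write $J=(x_1,\ldots,x_d)$, $\R=R[Jt]$ and $\p=\m\R$. Then $\R/\p$ is a
polynomial ring in $d$ variables over $R/\m$. Depths of graded
$\R$-modules are taken at the maximal homogeneous ideal, and the zero
module has infinite depth. As in \cite{jv}, define $g_1$ by
$$
\lambda(R/KI^n)=e_0(I)\binom{n+d-1}{d}-g_1\binom{n+d-2}{d-1}+\cdots
\qquad(n\gg0).
$$

We recall the Valabrega-Valla criterion \cite{vv},
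\cite[Theorem 1.1]{rvb}. Let $R=U_0\supseteq U_1\supseteq\cdots$ be ideals
with $JU_n\subseteq U_{n+1}$ for all $n$ and equality for $n\gg0$. Then
$x_1t,\ldots,x_dt$ is a regular sequence on $\oplus\, U_n/U_{n+1}$ if and
only if $U_n\cap J=JU_{n-1}$ for all $n\geq1$.

Fix an integer $q\geq0$ such that
\begin{equation}\label{star}
KI^n\cap J=KJI^{n-1}\qquad\text{for }1\leq n\leq q.
\end{equation}
We may always take $q=0$. For $K=\m$ we may also take $q=1$, since
$\m I\cap J=\m J$.

\begin{definition}
Put $M_n=R$ for $n\leq0$ and $M_n=KI^{n-1}$ for $n\geq1$. Put $U_n=M_n$
for $n\leq q+1$ and $U_n=JU_{n-1}$ for $n\geq q+2$. Define
$$
S=\bigoplus_{n\geq0}M_n/U_n,\qquad N=\bigoplus_{n\geq0}M_n/M_{n+1},
$$
$$
\rho=\rho_q=g_1+\lambda(R/K)-\sum_{n=1}^q\lambda(KI^n/KJI^{n-1}).
$$
\end{definition}

Both $S$ and $N$ are finitely generated graded $\R$-modules killed by a
power of $\m$. For $K=I$ and $q=0$, $S$ is, up to a shift, the Sally
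module of Vasconcelos \cite{v1}. The following properties are variants of
standard ones \cite{v1}, \cite{vp}, \cite{rvb}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[1.] $\Ass S\subseteq\{\p\}$.
\item[2.] $\lambda(S_n)=\rho\, n^{d-1}/(d-1)!+O(n^{d-2})$. In particular
$\rho\geq0$.
\item[3.] $\depth N\geq\min\{d,\depth S-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{star}) and the definition of $U_n$,
\begin{equation}\label{vvu}
U_n\cap J=JU_{n-1}\qquad\text{for all }n\geq1.
\end{equation}
Hence $H=\oplus\,U_n/U_{n+1}$ is Cohen-Macaulay of dimension $d$. It is
killed by a power of $\p$, so $\Ass H=\{\p\}$.

1. There is a $j$ with $M_n\subseteq U_{n-j}$ for all $n$. Thus $S$ embeds
in $\oplus_nU_{n-j}/U_n$, which has a finite filtration whose quotients
are shifts of $H$.

2. By (\ref{vvu}), the Hilbert series of $H$ is $h(z)/(1-z)^d$, where
$h(z)=\sum_j\lambda\big((U_j+J)/(U_{j+1}+J)\big)z^j$. We have
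$h(1)=\lambda(R/J)=e_0(I)$ and
$$
h'(1)=\sum_{j\geq1}\lambda\big((U_j+J)/J\big)
=\lambda(K/J)+\sum_{n=1}^q\lambda(KI^n/KJI^{n-1}).
$$
Now subtract $\lambda(R/M_{n+1})=\lambda(R/KI^n)$ from
$$
\lambda(R/U_{n+1})=h(1)\binom{n+d}{d}-h'(1)\binom{n+d-1}{d-1}+\cdots.
$$
The coefficient of $n^{d-1}/(d-1)!$ in the difference is
$e_0(I)-h'(1)+g_1=\rho$.

3. Put $D=\oplus_nM_n/U_{n+1}$. Apply the depth lemma to the exact
sequences $0\to H\to D\to S\to0$ and $0\to S(1)\to D\to N\to0$.
\end{proof}

The module $N$ links the depths of $F_K(I)$ and $G(I)$. The next lemma is
a form of \cite[Proposition 5.1]{rvb}.

\begin{lemma}\label{link}
If $\depth N\geq s$, then $\depth F_K(I)\geq\min\{\gamma(I)+1,s\}$. If
moreover $\gamma(I)<s$, then $\depth F_K(I)=\gamma(I)+1$.
\end{lemma}

\begin{proof}
Put $W=\oplus_{n\geq0}KI^n/I^{n+1}$. There are exact sequences
$$
0\to W\to G(I)\to F_K(I)\to0,\qquad 0\to F_K(I)\to N\to W(-1)\to0.
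$$
Let $w,\gamma,f$ be the depths of $W,G(I),F_K(I)$. From
$w\geq\min\{\gamma,f+1\}$ and $f\geq\min\{s,w+1\}$ we get
$f\geq\min\{s,\gamma+1\}$. From $w\geq\min\{s,f-1\}$ and
$\gamma\geq\min\{w,f\}$ we get $\gamma\geq\min\{s,f-1\}$. These two
inequalities give both assertions.
\end{proof}

For $y\in I$, multiplication by $yt$ need not preserve $\oplus\,U_nt^n$,
so it need not act on $S$. In equal characteristic we can replace it by
multiplication followed by truncation of power series.

\begin{proposition}\label{operator}
Suppose that $R$ is complete with coefficient field $k$, and let $B$ be
the polynomial subring $k[x_1t,\ldots,x_dt]$ of $\R$.
\begin{enumerate}
\item[1.] $S$ is a finitely generated $B$-module of rank $\rho$. It embeds
in a graded free $B$-module whose basis lies in positive degrees.
\item[2.] For each $y\in I$ there is a $B$-linear endomorphism $Y$ of $S$,
of degree one, which induces multiplication by $y$ on
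$$
S/B_+S=\bigoplus_{n\geq q+2}M_n/JM_{n-1}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=k[\![x_1,\ldots,x_d]\!]$, with maximal ideal $\n$. For
$0\leq j\leq q+1$ choose a $k$-subspace $V_j\subseteq U_j$ mapping
isomorphically onto $(U_j+J)/(U_{j+1}+J)$. The sum of the $V_j$ maps
isomorphically onto $R/J$. Since $R$ is Cohen-Macaulay, it is free over
$P$, and $R=\oplus_jP\otimes_kV_j$. By (\ref{vvu}),
$U_n=\sum_{j\geq n}V_j+\n U_{n-1}$ for $n\geq1$. Induction on $n$ gives
$$
U_n=\bigoplus_j\n^{n-j}\otimes_kV_j,\qquad\text{where }\n^i=P\text{ for }
i\leq0.
$$
Let $P_{<i}$ be the space of polynomials in $x_1,\ldots,x_d$ of degree
less than $i$, and put $L_n=\oplus_jP_{<n-j}\otimes_kV_j$. Then
$$
R=U_n\oplus L_n,\qquad x_iU_n\subseteq U_{n+1},\qquad
x_iL_n\subseteq L_{n+1}.
$$
Thus $L=\oplus_nL_nt^n$ is a graded $B$-module. It is free on the elements
$vt^n$, where $v$ runs through a basis of $V_j$ and $n>j$.

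Put $\M=\oplus_{n\geq0}M_nt^n$. As $U_n\subseteq M_n$, we get a
decomposition of $B$-modules
$$
\M=\Big(\bigoplus_{n\geq0}U_nt^n\Big)\oplus(\M\cap L).
$$
Hence the natural map $\pi:\M\to S$ has a graded $B$-linear section
$\sigma$, with image in $L$.

The description of $S/B_+S$ follows from $U_n=M_n$ for $n\leq q+1$ and
$U_n\subseteq JM_{n-1}$ for $n\geq q+2$. This quotient has finite length,
so $S$ is finitely generated over $B$. Its rank is $\rho$ by Proposition
\ref{basic}(2). This proves 1.

Since $IM_n\subseteq M_{n+1}$, multiplication by $yt$ is a $B$-linear
endomorphism of $\M$. Put $Y=\pi\circ(yt)\circ\sigma$. For $n\geq q+2$,
the section $\sigma$ changes a representative in $M_n$ only by an element
of $U_n\subseteq JM_{n-1}$. Therefore $Y$ induces multiplication by $y$
from $M_n/JM_{n-1}$ to $M_{n+1}/JM_n$.
\end{proof}

\section{Reduction numbers in arbitrary dimension}

In this section we apply the Cayley-Hamilton theorem to the operators of
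Proposition \ref{operator}. Different operators need not commute on $S$,
so we polarize only after passing to $S/B_+S$.

\begin{theorem}\label{bound}
Suppose that $R$ contains a field and that {\rm(\ref{star})} holds. Put
$\rho=\rho_q$. Then
$$
y^\rho KI^{q+1}\subseteq KJI^{q+\rho}\qquad\text{for all }y\in I.
$$
If the characteristic is zero or greater than $\rho$, then
$r^K_J(I)\leq q+\rho$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. By Proposition \ref{operator}, $S$ is
a finitely generated torsion-free $B$-module of rank $\rho$. If $\rho=0$,
then $S=0$ and both assertions hold. Assume $\rho>0$.

Let $y\in I$, let $Y$ be the corresponding operator, and let
$Z^\rho+c_1Z^{\rho-1}+\cdots+c_\rho$ be the characteristic polynomial of
$Y$ on $S\otimes_B\operatorname{Frac}(B)$. As an endomorphism of a finite
module, $Y$ is integral over $B$, and hence so are its eigenvalues. Since
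$B$ is normal, $c_i\in B$. Computing in a basis consisting of homogeneous
elements of $S$, we see that $c_i$ is homogeneous of degree $i$. As $S$ is
torsion-free,
$$
Y^\rho=-(c_1Y^{\rho-1}+\cdots+c_\rho)\qquad\text{on }S.
$$
Thus $Y^\rho S\subseteq B_+S$. By Proposition \ref{operator}(2),
$y^\rho M_{q+2}\subseteq JM_{q+1+\rho}$. This is the first assertion.

If $\rho!$ is a unit, the identity
$$
\rho!\,y_1\cdots y_\rho=\sum_{\Lambda\subseteq\{1,\ldots,\rho\}}
(-1)^{\rho-|\Lambda|}\Big(\sum_{i\in\Lambda}y_i\Big)^\rho
$$
shows that $I^\rho$ is generated by $\rho$-th powers of elements of $I$.
Therefore $KI^{q+1+\rho}=KJI^{q+\rho}$.
\end{proof}

Taking $q=1$, we obtain in every dimension the bound proved for $d=2$ in
\cite[Section 3]{jv}.

\begin{corollary}
Suppose that $KI\cap J=KJ$, and that $R$ contains a field of
characteristic zero or greater than $\rho_1$. Then
$$
r^K_J(I)\leq g_1+\lambda(R/K)-\lambda(KI/KJ)+1.
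$$
\end{corollary}

\begin{corollary}[Rossi's bound in every dimension]
Suppose that $R$ contains a field of characteristic zero or greater than
$e_1(I)-e_0(I)+\lambda(R/I)$. Then, for every minimal reduction $J$ of
$I$,
$$
r_J(I)\leq e_1(I)-e_0(I)+\lambda(R/I)+1.
$$
\end{corollary}

\begin{proof}
Take $K=I$ and $q=0$. Then $g_1=e_1(I)-e_0(I)$, so
$\rho=e_1(I)-e_0(I)+\lambda(R/I)$. Theorem \ref{bound} gives
$I^{\rho+2}=JI^{\rho+1}$.
\end{proof}

In the next section we need a weaker bound that holds in every equal
characteristic.

\begin{lemma}\label{weak}
Let $m=\lambda(KI/KJ)$. Then $\lambda(KI^n/KJI^{n-1})\leq m^n$ for all
$n\geq1$. If $R$ contains a field, then $r^K_J(I)\leq m\rho_0$.
\end{lemma}

\begin{proof}
We may assume $m>0$. Choose $\mathfrak h=(y_1,\ldots,y_m)\subseteq I$ with
$KI=KJ+K\mathfrak h$. Then $KI^{n+1}=KJI^n+\mathfrak hKI^n$. So
$KI^{n+1}/KJI^n$ is a quotient of $(KI^n/KJI^{n-1})^m$, which proves the
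first assertion. By induction we also have
$KI^{n+1}=KJI^n+\mathfrak h^nKI$. For $n=m\rho_0$, every monomial of
degree $n$ in the $y_i$ is divisible by some $y_i^{\rho_0}$. Hence
$\mathfrak h^nKI\subseteq KJI^n$ by Theorem \ref{bound} with $q=0$.
\end{proof}

\section{Depth of fiber cones of ideals with small multiplicity}

We begin with a form of Sally's conjecture for the filtration $\{M_n\}$.
The resulting estimate $\depth N\geq d-1$ goes back to \cite{rv},
\cite{w}, \cite{e} and \cite[Chapter 4]{rvb}. We give a short proof, valid
in every characteristic, which uses neither Ratliff-Rush closures nor
reduction to dimension two.

\begin{proposition}\label{sally}
Suppose that {\rm(\ref{star})} holds and that
$\lambda(KI^{q+1}/KJI^q)\leq1$. Then $S$ is zero or Cohen-Macaulay of
dimension $d$.
\end{proposition}

\begin{proof}
If the length is zero, then $S=0$. Otherwise choose $a\in M_{q+1}$ and
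$b\in I$ with $ab\notin JM_{q+1}$. Then $M_{q+2}=JM_{q+1}+(ab)$ and
$\m ab\subseteq JM_{q+1}$. Multiplying by powers of $I$ gives
$M_{n+1}=JM_n+bM_n$ for $n\geq q+1$. By induction,
$$
M_{q+1+i}=JM_{q+i}+(ab^i),\qquad \m ab^i\subseteq JM_{q+i}
\qquad(i\geq1).
$$
Let $\M=\oplus_{n\geq0}M_nt^n$, and let $\U_i$ be the $\R$-submodule
generated in degrees at most $q+1+i$. Put $u_i=ab^it^{q+1+i}$ and
$C_i=\M/\U_i$. Then $C_0=S$, $C_i=0$ for $i\gg0$, and for $i\geq1$
$$
\U_i=\U_{i-1}+\R u_i,\qquad \p u_i\subseteq\U_{i-1},\qquad
(bt)\,\U_{i-1}\subseteq\U_i.
$$

\noindent{\it Claim.} $\Ass C_i\subseteq\{\p\}$ for all $i\geq0$.

For $i=0$ this is Proposition \ref{basic}(1). Suppose that it holds for
$i-1$ and fails for $i$. Then $C_{i-1}\neq0$, and $C_i$ has an associated
prime strictly containing $\p$. In this prime choose an element $\theta$
whose image in the polynomial ring $\R/\p$ is a prime element. Put
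$\mathfrak P=\p+(\theta)$. The element $\theta$ is regular on $C_{i-1}$
and is a zerodivisor on $C_i$. So there are
$v\in C_{i-1}\setminus\R u_i$ and $c\in\R$ with $\theta v=cu_i$ in
$C_{i-1}$. If $c\equiv\theta c'$ modulo $\p$, then $\theta(v-c'u_i)=0$ and
$v\in\R u_i$, which is false. Hence $c\notin\mathfrak P$.

Multiplying the relation $cu_i\in\theta\M+\U_{i-1}$ by $(bt)^j$, we get
$$
cu_{i+j}\in\theta\M+\U_{i+j-1}\qquad\text{for all }j\geq0.
$$
After localizing at $\mathfrak P$, induction on $j$ shows that every
$\U_{i+j}$ lies in $\theta\M+\U_{i-1}$. Thus
$(C_{i-1})_{\mathfrak P}=\theta(C_{i-1})_{\mathfrak P}$, and this module is
zero by Nakayama's lemma. But $\p\in\Ass C_{i-1}$ and
$\p\subseteq\mathfrak P$. This contradiction proves the claim.

Each $\U_i/\U_{i-1}$ is a cyclic $\R/\p$-module contained in $C_{i-1}$. By
the claim, it is zero or a shift of $\R/\p$. These modules are the
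quotients of a finite filtration of $S$, and the proposition follows.
\end{proof}

\begin{theorem}\label{exact}
Suppose that {\rm(\ref{star})} holds and that
$\lambda(KI^{q+1}/KJI^q)\leq1$.
\begin{enumerate}
\item[1.] If $\gamma(I)\leq d-2$, then $\depth F_K(I)=\gamma(I)+1$.
\item[2.] If $\gamma(I)\geq d-1$, then $\depth F_K(I)\geq d-1$.
\item[3.] If $KI^{q+1}=KJI^q$, then
$\depth F_K(I)=\min\{\gamma(I)+1,d\}$.
\end{enumerate}
In particular, {\rm 1} and {\rm 2} hold for $F(I)$ whenever
$\kappa(I)\leq1$ or $\lambda(\m I^2/\m JI)\leq1$.
\end{theorem}

\begin{proof}
By Propositions \ref{sally} and \ref{basic}(3), $\depth N\geq d-1$. In
case 3 we have $S=0$, so $\depth N=d$. Apply Lemma \ref{link}. For the
last statement take $K=\m$ and $q=0$ or $q=1$.
\end{proof}

When $G(I)$ is Cohen-Macaulay we can go one step beyond almost minimal
multiplicity. For related criteria see \cite{cz} and
\cite[Section 3]{jn}.

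\begin{theorem}\label{gcm}
Let $G(I)$ be Cohen-Macaulay. If $\kappa(I)\leq1$, then $F(I)$ is
Cohen-Macaulay. If $\kappa(I)=2$, then $\depth F(I)\geq d-1$.
\end{theorem}

\begin{proof}
We have $I^n\cap J=JI^{n-1}$ for all $n\geq1$. In particular
$I^2\cap\m J=JI$, so $I^2/JI$ embeds in $\m I/\m J$. Put
$\ell=\lambda(I^2/JI)$. Then
$$
\lambda\big(\m I/(\m J+I^2)\big)=\kappa(I)-\ell.
$$

If $\ell=0$, then $\m I^2=\m JI$. So $F(I)$ is Cohen-Macaulay by Theorem
\ref{exact}(3) with $q=1$.

If $\ell=\kappa(I)$, then $\m I^n=\m JI^{n-1}+I^{n+1}$ for all $n\geq1$.
Hence
$$
\m I^n\cap J=\m JI^{n-1}+JI^n=\m JI^{n-1}.
$$
Thus (\ref{star}) holds for $K=\m$ and every $q$. Theorem \ref{exact}(3)
with $q\gg0$ shows that $F(I)$ is Cohen-Macaulay.

The remaining case is $\kappa(I)=2$ and $\ell=1$. Here
$I^3\subseteq\m I^2\subseteq J$, so $I^3=JI^2\subseteq\m JI$. Write
$I^2=JI+(yy')$ with $y,y'\in I$. Then $\m I^2=\m JI+y\,\m I$, and
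multiplication by $y$ induces a surjection
$$
\m I/(\m J+I^2)\longrightarrow\m I^2/\m JI.
$$
Hence $\lambda(\m I^2/\m JI)\leq1$, and Theorem \ref{exact}(2) applies.
\end{proof}

We end this section with an estimate for arbitrary $\m$-primary ideals. It
uses the solution of Stillman's conjecture by T. Ananyan and M. Hochster
\cite[Theorem C]{ah}: the cokernel of a matrix over a polynomial ring over
a field has projective dimension bounded in terms of the size of the
matrix and the degrees of its entries, independently of the field and of
the number of variables.

\begin{theorem}\label{uniform}
There are functions $\alpha,\beta:\mathbb N\to\mathbb N$, independent of
$R$, $I$ and $d$, such that the following hold whenever $R$ contains a
field.
\begin{enumerate}
\item[1.] Let $g_1$ be taken with respect to $K=\m$, and put
$s=d-\alpha(g_1+1)$. Then $\depth F(I)\geq\min\{\gamma(I)+1,s\}$. If
$\gamma(I)<s$, then $\depth F(I)=\gamma(I)+1$.
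\item[2.] If $G(I)$ is Cohen-Macaulay, then
$\depth F(I)\geq d-\beta(\kappa(I))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Take $K=\m$ and $q=0$. We first show
that if $\kappa(I)\leq m$ and $r^\m_J(I)\leq r$, then $d-\depth N$ is
bounded in terms of $m$ and $r$.

By Proposition \ref{operator} and Lemma \ref{weak}, $S$ is generated over
$B$ by at most $\nu=m+m^2+\cdots+m^r$ homogeneous elements of degree at
most $r+1$. It lies in a free module with a basis in positive degrees. So
$S$ is the column space of a matrix with at most $\nu$ columns and with
entries of degree at most $r$. Keeping only a maximal linearly independent
set of rows does not change the kernel of this matrix, and it leaves at
most $\nu$ rows. By \cite[Theorem C]{ah}, the projective dimension of $S$
is bounded in terms of $m$ and $r$. The Auslander-Buchsbaum formula and
Proposition \ref{basic}(3) now bound $d-\depth N$.

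1. We have $\rho_0=g_1+1$ and $\rho_0-\kappa(I)=\rho_1\geq0$. Hence
$\kappa(I)\leq g_1+1$, and $r^\m_J(I)\leq(g_1+1)^2$ by Lemma \ref{weak}.
Apply Lemma \ref{link}.

2. Put $\kappa=\kappa(I)$. The module $(I^2+J)/J$ has length at most
$\kappa$, so $I^{\kappa+2}\subseteq J$. Since $G(I)$ is Cohen-Macaulay,
$I^{\kappa+2}=JI^{\kappa+1}$. Thus $r^\m_J(I)\leq\kappa+1$. Apply Lemma
\ref{link} again.
\end{proof}

For $I=\m$, part 1 says that
$d-\gamma(\m)\leq\alpha(e_1(\m)-e_0(\m)+1)$.

\section{Fiber cones with prescribed depth}

In this section we show that Theorems \ref{exact} and \ref{gcm} give all
the restrictions for $\kappa(I)\leq2$. Let $k$ be an infinite field,
$B=k[x_1,\ldots,x_d]$ and $\n=(x_1,\ldots,x_d)B$.

\begin{definition}
A \emph{model} is a pair $(R,I)$ of the following kind. The $B$-algebra
$R$ equals $B\oplus Q$, where $Q$ is a nilpotent ideal which is free of
finite rank over $B$, and $I$ is an ideal having $J=\n R$ as a reduction.
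\end{definition}

For a model, put $\m=\n\oplus Q$. Then $R_\m$ is a $d$-dimensional
Cohen-Macaulay local ring, and $J_\m$ is a minimal reduction of $I_\m$.
Since $\m$ is the only prime containing $J$, localization does not change
$G(I)$, $F(I)$ or $\m I/\m J$. We regard $G(I)$ and $F(I)$ as finite graded
$B$-modules, with $x_i$ acting by its class in degree one. We say that the
model \emph{realizes} the triple $(\kappa(I);\gamma(I),\depth F(I))$.

\begin{lemma}\label{glue}
If $(\kappa';\gamma',f')$ and $(\kappa'';\gamma'',f'')$ are realized by
models, then so is
$(\kappa'+\kappa'';\min\{\gamma',\gamma''\},\min\{f',f''\})$.
\end{lemma}

\begin{proof}
Let the models be $(B\oplus Q',I')$ and $(B\oplus Q'',I'')$. Put
$R=B\oplus Q'\oplus Q''$ with $Q'Q''=0$, and
$I=\n\oplus(I'\cap Q')\oplus(I''\cap Q'')$. Any product of the ideals
$\m,I,J$ decomposes in the same way. Its component in $Q'$ is that of the
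corresponding product in $B\oplus Q'$, and likewise for $Q''$. Hence $J$
is a reduction of $I$, $\kappa(I)=\kappa'+\kappa''$, and
$$
G(I)\oplus B\cong G(I')\oplus G(I''),\qquad
F(I)\oplus B\cong F(I')\oplus F(I'')
$$
as $B$-modules.
\end{proof}

\begin{lemma}\label{graded}
Let $R=B\oplus Q$ be a graded $B$-algebra, with $\deg x_i=1$, where $Q$ is
a nilpotent ideal with a finite $B$-basis in degrees $1$ and $2$. Let $V$
be a $k$-space with $B_1\subseteq V\subseteq R_1$. Put $A=k[V]$ and
$A'=A+AR_1$. For each of the following ideals, $(R,I)$ is a model with
$\kappa(I)=\dim_kVR_1/B_1R_1$, and the isomorphisms are $B$-linear.
\begin{enumerate}
\item[1.] If $I=V\oplus R_{\geq2}$, then $G(I)\cong A\oplus(R/A)(1)$ and
$F(I)\cong A\oplus(R/A')(1)$.
\item[2.] If $I=VR$, then $G(I)\cong A\oplus(A'/A)(1)\oplus(R/A')(2)$ and
$F(I)\cong A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_{n+1}=B_1R_n$ for $n\geq2$, and $A'_{n+1}=A_nR_1$ for $n\geq0$.
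Therefore
$$
I^n=A_n\oplus R_{\geq n+1}\ \text{ in case 1},\qquad
I^n=A_n\oplus A'_{n+1}\oplus R_{\geq n+2}\ \text{ in case 2}.
$$
In both cases $\m I^n=A'_{n+1}\oplus R_{\geq n+2}$ and
$\m J=B_1R_1\oplus R_{\geq3}$. Since $A$ and $A'$ are finite over $B$, we
get $I^{n+1}=JI^n$ for $n\gg0$. Taking quotients gives the remaining
assertions.
\end{proof}

We need three simple examples and one more delicate one.

\begin{example}\label{exzero}
Let $1\leq c\leq d$. Let $Q$ have the basis $y_1,\ldots,y_c,w$ in degree
one, with $y_i^2=x_iw$ and all other products of basis elements zero. All
triple products in $Q$ vanish, so $R=B\oplus Q$ is associative. Take
$V=B_1+\sum ky_i$ in Lemma \ref{graded}(1). Then $VR_1=B_1R_1$, $A'=R$,
$$
A=B\oplus\bigoplus_iBy_i\oplus(x_1,\ldots,x_c)w,
$$
and $R/A$ is a shift of $B/(x_1,\ldots,x_c)$. This realizes
$(0;d-c,d-c+1)$. The model $(B,\n)$ realizes $(0;d,d)$.
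\end{example}

\begin{example}\label{exone}
Let $R=B[y,w]/(yw,w^2,y^3-x_1w)$, with $\deg y=1$ and $\deg w=2$. It is
free over $B$ on $1,y,y^2,w$. Take $V=R_1$ in Lemma \ref{graded}(1). Then
$A=A'$ is free over $B$, and $R/A$ is a shift of $B/(x_1)$. This realizes
$(1;d-1,d-1)$.
\end{example}

\begin{example}\label{excm}
Let $p_1,\ldots,p_m\in B$ be forms of degree $\delta\geq1$, where
$m\geq0$. Put
$$
R=B[y,w,a_1,\ldots,a_m]/(y^{\delta+2},\ yw,\ w^2,\ a_iw,\ a_ia_j,\
a_iy^{\delta+1}-p_iw).
$$
Modulo the monomial relations, the elements $a_iy^{\delta+1}-p_iw$ are
killed by $y$, $w$ and all the $a_j$. So $R$ is free over $B$ on $w$, the
$y^j$ with $0\leq j\leq\delta+1$, and the $a_iy^j$ with
$0\leq j\leq\delta$.

Grade $R$ by $\deg a_i=0$ and $\deg x_i=\deg y=\deg w=1$, and let $I=R_+$.
Then $G(I)\cong R$ is Cohen-Macaulay, and
$$
F(I)\cong R/(a_1,\ldots,a_m)\cong B[y]/(y^{\delta+2})\oplus
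\big(B/(p_1,\ldots,p_m)\big)w.
$$
The module $\m I/\m J\cong(\m I+J)/J$ has a basis consisting of the
$y^{j+1}$ and the $a_iy^j$ with $1\leq j\leq\delta$. So
$\kappa(I)=(m+1)\delta$. Taking $p_i=x_i$, we realize $(m+1;d,d-m)$ for
$0\leq m\leq d$.

This example also shows that any function $\beta$ as in Theorem
\ref{uniform} satisfies
$\beta((m+1)\delta)\geq\operatorname{pd}_BB/(p_1,\ldots,p_m)$. Thus an
explicit $\beta$ would give an explicit bound in Stillman's problem.
\end{example}

The socle element in the next proof was suggested by J. McCullough's
ideals of large projective dimension \cite{mc}.

\begin{proposition}\label{extwo}
Let $1\leq c\leq d$. There is a single $B$-algebra $R$ with three ideals
that realize
$$
(2;d-1,d-c),\qquad(2;d-c,d),\qquad(2;d-c,d-c).
$$
The third of these ideals is $\m$.
\end{proposition}

\begin{proof}
Write $x=x_1$. Grade
$E=B[\eta,\epsilon]/(\eta^{2c+2},\eta^2\epsilon,\epsilon^2)$ by
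$\deg\eta=\deg\epsilon=0$ and $\deg x_i=1$. In $E$ put
$$
y=x\eta,\qquad a=x\epsilon+\sum_{i=2}^cx_i\eta^{c+i-1},\qquad
b_j=x^2\eta^j\quad(j\geq2).
$$
Thus $b_j=0$ for $j>2c+1$. We have
$$
y^2=b_2,\quad a^2=0,\quad yb_j=xb_{j+1},\quad b_ib_j=x^2b_{i+j},\quad
ab_j=\sum_{i=2}^cx_ib_{j+c+i-1}.
$$
Hence the $B$-span $R$ of
$$
1,\ y,\ a,\ ya,\ b_2,\ \ldots,\ b_{2c+1}
$$
is a graded subalgebra of $E$. These elements are linearly independent
over $B$, as one sees by expressing them in the monomial basis of $E$. So
$R$ is as in Lemma \ref{graded}.

Let $V=B_1+ky$. Then $A=B[y]$ and $A'=B[y]+B[y]a=k[R_1]$. Both
$VR_1/B_1R_1$ and $R_1R_1/B_1R_1$ have the basis $y^2,ya$. For $j\geq2$,
\begin{equation}\label{powers}
y^j=x^{j-2}b_j,\qquad y^ja=x^{j-2}\sum_{i=2}^cx_ib_{j+c+i-1}.
\end{equation}
Thus $A$ is free over $B$. The module $R/A$ is the direct sum of a free
module and the modules $B/(x^{j-2})$ with $3\leq j\leq2c+1$. So
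$\depth R/A=d-1$.

\smallskip
\noindent{\it Claim.} $\depth R/A'=d-c$.

The module $R/A'$ is the quotient of $\oplus_jBb_j$ by the elements
(\ref{powers}). It is extended from a module over $k[x_1,\ldots,x_c]$. So
it suffices to find a nonzero element killed by $x_1,\ldots,x_c$. Put
$$
w=x^{2c-2}b_{2c+1}.
$$
Setting $x_2=\cdots=x_c=0$ in (\ref{powers}) shows that $w\notin A'$. We
have $xw=y^{2c+1}\in A'$. Let $2\leq i\leq c$ and $j=c+2-i$. Then
$2\leq j\leq c$, and
$$
x^{2c-j}y^ja=x_iw+\sum_{l=2}^{i-1}x_l\,x^{2c-2}b_{2c+1-(i-l)}.
$$
The last sum lies in $A$, since $x^{2c-2}b_n=x^{2c-n}y^n$ for
$2\leq n\leq2c$. Hence $x_iw\in A'$, and the claim follows.

\smallskip
By Lemma \ref{graded}(1), the ideal $V\oplus R_{\geq2}$ realizes
$(2;d-1,d-c)$. The exact sequence $0\to A'/A\to R/A\to R/A'\to0$ gives
$\depth A'/A\geq d-c$. So by Lemma \ref{graded}(2), the ideal $VR$
realizes $(2;d-c,d)$. Finally, apply Lemma \ref{graded}(1) with $R_1$ in
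place of $V$. It gives $G(\m)=F(\m)\cong A'\oplus(R/A')(1)$. Since $R$ is
free over $B$, we have $\depth A'=d-c+1$. Thus $\m$ realizes
$(2;d-c,d-c)$.
\end{proof}

\begin{corollary}\label{tangent}
For all $d\geq1$ and $0\leq s\leq d$, there is a $d$-dimensional
Cohen-Macaulay local ring $(R,\m)$ with $\mu(\m)=e_0(\m)+d-3$ and
$\depth G(\m)=s$.
\end{corollary}

\begin{proof}
The condition on $\mu(\m)$ says that $\kappa(\m)=2$. For $s<d$, use
Proposition \ref{extwo} with $c=d-s$. For $s=d$, localize $B[y]/(y^4)$ at
its maximal homogeneous ideal.
\end{proof}

We can now prove the main theorem. Let $\mathcal D(d,\kappa)$ be the set of
all pairs $(\gamma(I),\depth F(I))$, where $I$ is an $\m$-primary ideal with
$\kappa(I)=\kappa$ in a $d$-dimensional Cohen-Macaulay local ring with
infinite residue field. Below, $\gamma$ and $f$ range over $0,\ldots,d$.

\begin{theorem}\label{main}
Let $d\geq1$.
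\begin{enumerate}
\item[1.] $\mathcal D(d,0)=\{(\gamma,f)\mid f=\min\{\gamma+1,d\}\}$.
\item[2.] $\mathcal D(d,1)=\mathcal D(d,0)\cup\{(d-1,d-1)\}$.
\item[3.] $\mathcal D(d,2)=\{(\gamma,f)\mid\gamma\leq d-1\}\cup
\{(d,d-1),(d,d)\}$.
\item[4.] For $\kappa\geq3$, the set $\mathcal D(d,\kappa)$ contains every
pair with $\gamma\leq d-1$, and every pair $(d,f)$ with
$f\geq d-\kappa+1$. If a pair $(d,f)$ comes from a ring containing a
field, then $f\geq d-\beta(\kappa)$, where $\beta$ is the function of
Theorem \ref{uniform}.
\end{enumerate}
All the pairs listed occur over every infinite field.
\end{theorem}

\begin{proof}
The restrictions on $(\gamma,f)$ follow from Theorem \ref{exact}(3) in
case 1, from Theorems \ref{exact} and \ref{gcm} in case 2, from Theorem
\ref{gcm} in case 3, and from Theorem \ref{uniform}(2) in case 4. It
remains to realize the pairs.

Example \ref{excm} with $m=0$ realizes $(1;d,d)$. By Lemma \ref{glue}, a
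pair realized for one value of $\kappa$ is therefore realized for all
larger values. Examples \ref{exzero} and \ref{exone} now give 1 and 2, and
Example \ref{excm} gives the pairs with $\gamma=d$ in 3 and 4.

Finally, we realize $(2;\gamma,f)$ for $\gamma\leq d-1$. If $f>\gamma$,
apply Lemma \ref{glue} to $(2;\gamma,d)$ and $(0;f-1,f)$. If
$f\leq\gamma$, apply it to $(2;d-1,f)$ and $(0;\gamma,\gamma+1)$. These
four triples are realized in Proposition \ref{extwo} and Example
\ref{exzero}.
\end{proof}

\end{document}
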